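\documentclass[a4paper,11pt]{amsart}
\usepackage{latexsym,amssymb}

\DeclareMathOperator{\RMlt}{RMlt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GamL}{\mathrm{\Gamma L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{claim}[section]
\renewcommand\theclaim{(\arabic{section}.\arabic{claim})}
\newenvironment{claim}{\refstepcounter{claim}\par\bigskip\noindent\textbf{\theclaim}}{\par\smallskip}
\renewcommand\theequation{\Alph{equation}}

\title[Right multiplication groups of quasifields]{Right multiplication groups of finite quasifields without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

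\begin{document}

\begin{abstract}
G.~P.~Nagy determined the exceptional transitive linear groups that occur as right multiplication groups of finite quasifields, and counted the corresponding translation planes. His proof rests on exhaustive clique searches and on invariants computed by machine. We prove his theorem by hand, including the numbers $21$, $3$ and $8$ of planes of order $3^4$, $19^2$ and $29^2$. The proof gives the spread sets of these planes explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Every finite \textit{translation plane} can be coordinatized by a right \textit{quasifield} $Q$, whose additive group is a vector space $\F_p^d$. The maps $x\mapsto x\cdot a$ with $a\neq0$ are linear, and they form a sharply transitive set of permutations of the nonzero vectors. The \textit{right multiplication group} $\RMlt(Q^*)$ which they generate is therefore a transitive linear group. Such groups are classified: apart from some infinite families there is a short list of exceptions.

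Kallaher \cite{Kallaher} studied the solvable right multiplication groups, leaving open three groups of degree $80$. Nagy \cite{Nagy} settled all the exceptional groups and enumerated the planes. His theorem, restated below as Theorem \ref{th:main}, depends on a computer in three ways. Several groups are excluded by machine, the hardest one through a search starting from $17923$ partial solutions. In the remaining groups all sharply transitive sets are listed, $27648$ of them in the largest case, and sorted into orbits. Finally, the planes are distinguished by computing fingerprints and autotopism groups.

In this paper we replace all of these computations by short counting arguments. The main points are the following. In the normalizer of $2^{1+4}$, the known structure of spread sets of order $9$ leads to a contradiction in a product of twenty signs. In the normalizer of $\SL(2,5)$ in $\GL(4,3)$, a spread set consists of two independent halves, each contained in a coset of a subgroup of $\GamL(1,81)$, so the planes can be counted in a table of seven lines. In $A_7$, every spread set comes from a Fano plane. For the orders $3^4$, $19^2$ and $29^2$, the two coordinate axes can be recognized from the plane, so no invariants have to be computed.

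We quote the classification of transitive linear groups, the classification of nearfields, and textbook facts about small groups and configurations. Like Nagy, we refer to the literature for the description of the solvable examples and for the names of the two planes of order $16$. No result of \cite{Nagy} is used.

Several ideas are borrowed. The notion of parastrophy, Lemma \ref{lm:normal}, and the restriction of a spread set to blocks of imprimitivity come from \cite{Nagy}. Double counting in sharply transitive sets, and the treatment of symplectic groups in characteristic $2$, are due to M\"uller and Nagy \cite{MN}. The use of representations in this subject goes back to O'Nan \cite{ONan}. The eigenvector count in \ref{cl:sl25} appears in the work of Bamberg and Mattheus \cite{BM}, and the statement \ref{cl:sl25} itself was checked by computer in \cite{CDS}. Lemma \ref{lm:det} imitates Segre's lemma of tangents. Section \ref{sec:iso} uses the quadratic character of $\det(s-t)$, which also underlies the Conway--Charnes fingerprint. The construction of a plane of order $16$ inside $A_7$ is due to Lorimer \cite{Lorimer}. For background we refer to \cite{Handbook,Luneburg}.

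\section{Spread sets and parastrophy}
\label{sec:spread}

Let $V=\F_p^d$. Linear maps and permutations act on the right. A \textit{spread set} is a subset $S$ of $\GL(V)$ that is sharply transitive on $V\setminus\{0\}$. Equivalently, $|S|=p^d-1$ and every \textit{quotient} $st^{-1}$ of two distinct elements of $S$ is fixed point free on $V\setminus\{0\}$. The spread sets containing $1$ are exactly the sets of nonzero right multiplications of quasifields. If $S$ lies in a group $G$ and $H$ is the stabilizer in $G$ of a nonzero vector, then every coset $Hg$ in $G$ contains exactly one element of $S$.

The \textit{translates} $gSh$ and their inverses are again spread sets, called the \textit{parastrophes} of $S$. In particular, any chosen element of $S$ can be moved to $1$.

\begin{lemma} \label{lm:normal}
If $S$ and $S'=gS^{\pm1}h$ both contain $1$, then $\langle S'\rangle=g\langle S\rangle g^{-1}=h^{-1}\langle S\rangle h$.
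\end{lemma}
\begin{proof}
We have $\langle S\rangle=\langle SS^{-1}\rangle=\langle S^{-1}S\rangle$, and likewise for $S'$.
\end{proof}

The \textit{spread} of $S$ consists of the following subspaces of $V\oplus V$, its \textit{components}: the graphs of the maps $t\in S\cup\{0\}$, and $\infty=0\oplus V$. We call $0$ and $\infty$ the \textit{axes}. Two spread sets give isomorphic translation planes if and only if some linear map takes one spread to the other. They are parastrophic if and only if this map can be chosen to preserve the pair of axes.

Any two components can serve as axes. Suppose that $1\in S$. The axes $1,\infty$ give the spread set $\{1-t \mid t\in S\cup\{0\},\ t\neq1\}$. For $1\neq g\in S$, the axes $1,g$ give the spread set consisting of $1$ and the maps
\begin{equation} \label{eq:r}
r(t)=(t-g)^{-1}(t-1),\qquad t\in (S\cup\{0\})\setminus\{1,g\}.
\end{equation}

\section{Sharply transitive sets in small groups}

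\begin{lemma} \label{lm:det}
Let $S\subseteq\GL(2,p)$ be a spread set containing $1$. Then $\sum_{s\in S}s=0$ and $\prod_{s\in S\setminus\{1\}}\det(1-s)=1$.
\end{lemma}
\begin{proof}
The first equation holds because the nonzero vectors add up to $0$. For the second, divide the spread set $\{1-t\mid t\in S\cup\{0\},\ t\ne1\}$ into classes according to the image of a fixed $1$-dimensional subspace. In suitable bases a class consists of $p-1$ triangular matrices with nonsingular differences, so both diagonal entries run through $\F_p^*$. A change of bases multiplies the product of their determinants by a $(p-1)$-st power. Hence this product is $(-1)^2=1$.
\end{proof}

The next lemma is a form of Hall's determination of the quasifields of order $9$ \cite{Hall}. Here $Q_8$ is the normal quaternion subgroup of $\GL(2,3)$.

\begin{lemma} \label{lm:nine}
Every spread set in $\GL(2,3)$ is a translate of $Q_8$, of a cyclic group $C_8$, or of a set
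\[ H_a=\{\pm1\}\cup\{a+x\mid x\in Q_8,\ x^2=-1\},\qquad a=\pm1. \]
\end{lemma}
\begin{proof}
Suppose that the spread set $S$ contains no pair $\pm s$. For each $s\in S$, the elements $t\in S$ with $vt=-vs$ for some $v\ne0$ are then four in number, and their quotients $ts^{-1}$ have order $6$ and determinant $1$. As $|S|=8$, the determinant is constant on $S$. So we may assume that $S$ consists of $1$, four elements of order $6$ and three of order $4$. The product in Lemma \ref{lm:det} is then $2^3\neq1$, a contradiction.

We may therefore assume that $\pm1\in S$. The other six elements have no eigenvalue, so they have the form $a+x$ with $a\in\F_3$ and $x\in Q_8$ of order $4$. For $y\neq\pm x$ we have $\det((a+x)-(b+y))=(a-b)^2+2$, which vanishes unless $a=b$. Thus the six elements lie in one field $\F_3[x]$, or they all have the same $a$.
\end{proof}

By a \textit{pair} we mean a $2$-element subset of $\{1,\dots,5\}$.

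\begin{lemma} \label{lm:pairs}
Let $Y$ be a family of $40$ elements of $S_5$, with repetitions allowed, which takes every pair to every pair exactly four times. Suppose that every odd quotient of members of $Y$ is a $4$-cycle. Then exactly $20$ members of $Y$ are even, and no quotient is a $3$-cycle.
\end{lemma}
\begin{proof}
Fix a member of $Y$, and let $n_k$ of the $40$ quotients by it have order $k$. We count these quotients, the pairs they fix, and the pairs they move to a disjoint pair:
\[ n_1+n_2+n_3+n_4+n_5=40,\qquad 10n_1+2n_2+n_3=40,\qquad 4n_2+2n_4+5n_5=120. \]
It follows that $3n_3+2n_4=40$, so $0<n_4\le20$. Now $n_4$ is the number of members whose parity is opposite to that of the fixed one, and the fixed member is arbitrary. Hence $n_4=20$ and $n_3=0$.
\end{proof}

\begin{lemma} \label{lm:coset}
Let $C\le S_5$ have order $5$, and let $x\in S_5$ not normalize $C$. Then $Cx$ contains a $3$-cycle or a transposition, and at most two $5$-cycles.
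\end{lemma}
\begin{proof}
Identify $S_5$ with $\PGL(2,5)$ and $C$ with the upper unitriangular group. The traces of the five matrices in $Cx$ take every value once. If $x$ is odd, trace $0$ gives a transposition. If $x$ is even, we may take $\det x=1$. Then trace $1$ gives a $3$-cycle, and only the traces $\pm2$ give $5$-cycles.
\end{proof}

\section{Finite transitive linear groups}
\label{sec:hering}

We use the theorem of Huppert and Hering in the following form; see \cite{Hering}, \cite[XII.7.5]{HB} and \cite[Appendix 1]{Liebeck}. If $G\le\GL(d,p)$ is transitive on the nonzero vectors, then one of the following holds.
\begin{enumerate}
\item[(a)] $G\le\GamL(1,p^d)$.
\item[(b)] $G\trianglerighteq\SL(n,q)$, where $q^n=p^d$ and $n\ge2$.
\item[(c)] $G\trianglerighteq\Sp(n,q)$, where $q^n=p^d$ and $n\ge4$.
\item[(d)] $G\trianglerighteq G_2(q)'$, where $q^6=p^d$ and $p=2$.
\item[(e)] $G$ is \textit{exceptional}: it has a normal subgroup $G_0$ as in Table \ref{tab:exc}.
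\end{enumerate}
The regular exceptional groups are the multiplicative groups of the seven irregular nearfields of Zassenhaus \cite{Zassenhaus}.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
$p^d$ & $G_0$ & Normalizer of $G_0$ in $\GL(d,p)$\\
\hline
$5^2,7^2,11^2,23^2$ & $\SL(2,3)$ & solvable, of order $24(p-1)$\\
$11^2,19^2,29^2,59^2$ & $\SL(2,5)$ & $G_0\F_p^*$, of order $60(p-1)$\\
$3^4$ & $\SL(2,5)$ & of order $960$\\
$3^4$ & $2^{1+4}=Q_8\circ D_8$ & of order $3840$\\
$2^4$ & $A_6$ & $\Sp(4,2)$\\
$2^4$ & $A_7$ & $G_0$\\
$3^6$ & $\SL(2,13)$ & $G_0$\\
\hline
\end{tabular}
\medskip
\caption{The exceptional groups} \label{tab:exc}
\end{table}

\section{Non-existence results}

\begin{proposition} \label{pr:easy}
There is no spread set in $\SL(2,13)\le\GL(6,3)$. For $q$ even and $n\geq4$, there is none in the group $\mathrm{\Gamma Sp}(n,q)$ of symplectic semisimilarities.
\end{proposition}
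\begin{proof}
Let $S\subseteq\SL(2,13)$ be a spread set. The vector stabilizers are the Sylow $3$-subgroups. An element $x$ of order $13$ lies in a Frobenius group $\langle x\rangle H$ with $|H|=3$, and $x$ is the only element of $Hx$ whose order is not $3$. For $s\in S$, the element of $S$ in $Hxs$ must therefore be $xs$. So $xS=S$ for all such $x$. But these elements generate the whole group, a contradiction.

For the second statement we repeat the argument of \cite{MN}. Let $B$ be the set of nonzero vectors on an elliptic quadric polarizing to the symplectic form. Let $C$ be the set of nonzero vectors of a nondegenerate $2$-space. Then $|B|$ and $|C|$ are odd, while $|B\cap Cg|\in\{0,2(q-1)\}$ for all $g$ in the group. A spread set $S$ would give $\sum_{s\in S}|B\cap Cs|=|B||C|$, which is impossible.
\end{proof}

The following notation serves for both $(p,\ell)=(11,5)$ and $(p,\ell)=(19,3)$. Let $N=\SL(2,5)\le\GL(2,p)$, let $S$ be a spread set in $N\F_p^*$, and let $\zeta\in\F_p^*$ have order $\ell$. Put
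\[ X_g=\{c\in\Z_\ell\mid \zeta^cg\in S\},\qquad m(g)=|X_g|. \]
Let $\mathcal A$ be the class of elements of $N$ with eigenvalues $\zeta^{\pm1}$; it generates $N$. For $y\in\mathcal A$, the groups $\langle\zeta y\rangle$ and $\langle\zeta^{-1}y\rangle$ are vector stabilizers. This gives the following.

\begin{claim} \label{cl:local}
For $y\in\mathcal A$ and $g\in N\F_p^*$, there are exactly $\ell$ points $(k,c)\in\Z_\ell^2$ with $c\in X_{y^kg}$. On these points, both $c+k$ and $c-k$ take every value once.
\end{claim}

\begin{proposition} \label{pr:eleven}
For $p=11$, every spread set $S\subseteq N\F_p^*$ containing $1$ is a subgroup.
\end{proposition}

Here $N\F_p^*=N\times\langle\zeta\rangle$. Let $\eta=e^{2\pi i/5}$, and for $g\in N$ put $\varphi(g)=\sum_{c\in X_g}\eta^c$. By \ref{cl:local}, $\sum_k\eta^{\pm k}\varphi(y^kg)=0$. So $\varphi$ involves only those irreducible representations of $N$ in which the elements of $\mathcal A$ have no eigenvalue $\eta^{\pm1}$. By the character table there are three of these, of degrees $1,2,3$, with eigenvalues $1$; $\eta^{\pm2}$; and $1,\eta^{\pm2}$. Write $\varphi=\varphi_1+\varphi_2+\varphi_3$ accordingly. Then $2\varphi_2(g)=\varphi(g)-\varphi(-g)$. The constant $\varphi_1$ is the mean of $\varphi$ on any coset $Dg$, where $D$ is a subgroup of order $8$ or $20$, since $D$ has no fixed vector in the other two representations. In particular, all three functions $8\varphi_j$ take values in $\Z[\eta]$.

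\begin{claim} \label{cl:m}
The function $m$ takes only the values $0,1,5$.
\end{claim}
\begin{proof}
The operator $\sum_{y\in\mathcal A}(y-y^2)$ acts on the three representations as $0$, $-6\sqrt5$ and $-4\sqrt5$. Applying it to $8\varphi$ and reducing modulo $1-\eta$, we obtain
\[ \sum_{y\in\mathcal A}\bigl(m(yg)-m(y^2g)\bigr)\equiv0\pmod5. \]
Each of the six subgroups $\langle y\rangle$ contributes to this sum the sum of the Legendre symbols $\left(\frac k5\right)$ over the five points of \ref{cl:local}. On the points with $k\neq0$, the map $c-k\mapsto c+k$ is a fixed point free permutation of $\Z_5\setminus X_g$. Thus $m(g)\neq4$. If $m(g)$ is $3$ or $2$, this permutation is a transposition or a $3$-cycle. The contribution is then $\pm2$ or $\pm1$, with a sign depending only on $X_g$. So the whole sum is $\pm12$ or $\pm6$, a contradiction.
\end{proof}

The values of $m$ on a coset $\langle y\rangle g$ add up to $5$. As $\mathcal A$ generates $N$, either $m=1$ everywhere or $m$ takes only the values $0$ and $5$.

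\begin{claim} \label{cl:one}
If $m=1$ everywhere, then $S=N$.
\end{claim}
\begin{proof}
On a coset $\langle y\rangle g$, the points of \ref{cl:local} form the graph of a function $c(k)$ on $\F_5$. Since $c(k)\pm k$ are permutations, $\sum c(k)=\sum kc(k)=0$. Hence $c$ is a polynomial of degree at most $2$, and in fact at most $1$, because $c(k)+k$ is a permutation. So $\varphi$ is constant on the coset or has sum $0$ there.

Let $D$ be the normalizer of $\langle y\rangle$, of order $20$, and let $\varphi$ be constant on $j$ of the four cosets of $\langle y\rangle$ in $Dg$. Then $4\varphi_1$ is a sum of $j$ powers of $\eta$, whereas $8\varphi_1$ is a sum of eight. Reducing modulo $1-\eta$ gives $j=4$. Thus $\varphi$ is invariant under $\mathcal A$, so $\varphi=1$ everywhere.
\end{proof}

In the other case $S=T\langle\zeta\rangle$, where $T\subseteq N$ meets every coset of every Sylow $5$-subgroup once. This means that $T$ is a spread set for the natural action of $\SL(2,5)$ on $\F_5^2$. The next claim therefore completes the proof of Proposition \ref{pr:eleven}.

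\begin{claim} \label{cl:sl25}
A spread set $T\subseteq\SL(2,5)$ on $\F_5^2$ with $1\in T$ is a subgroup $\SL(2,3)$.
\end{claim}
\begin{proof}
Counting eigenvectors for the eigenvalue $2$, we see that $T$ has six elements of trace $0$. Suppose that $-1\notin T$. Then, in the same way, $T$ has six elements of trace $-2$. Apart from $1$, there remain $n$ elements of trace $-1$ and $11-n$ of trace $1$. Lemma \ref{lm:det} gives $1-2n=0$ and $2^64^63^n=1$ in $\F_5$. So $n\equiv3\pmod5$ and $n\equiv2\pmod4$, which is impossible for $n\le11$. Applying this to all $Tt^{-1}$ with $t\in T$, we get $T=-T$.

The image $\bar T$ of $T$ in $A_5$ thus has $12$ elements and no quotient of order $5$. It consists of $1$, three involutions and eight $3$-cycles. These $3$-cycles have at least four supports, any two of which share two letters. So they are the eight $3$-cycles of some $A_4$. For $x\in\bar T\setminus A_4$, nine of the twelve elements of $A_4x^{-1}$ would be quotients, although six of the twelve are $5$-cycles. Hence $\bar T=A_4$.
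\end{proof}

We come to the hardest of the excluded groups.

\begin{proposition} \label{pr:extra}
The normalizer $L$ of $E=2^{1+4}$ in $\GL(4,3)$ contains no spread set.
\end{proposition}

The noncentral involutions of $E$ are $\pm t_1,\dots,\pm t_5$, where the $t_i$ anticommute and their product is $\pm1$. Their ten eigenspaces have dimension $2$ and partition the nonzero vectors. For $s\in L$ write
\[ s^{-1}t_is=\eps_i(s)\,t_{i\pi},\qquad \eps_i(s)=\pm1,\quad \pi\in S_5. \]
We say that $s$ \textit{lies over} $\pi$. In this way $s$ acts on the real space with basis $t_1,\dots,t_5$ as a signed permutation of determinant $1$. This action determines $s$ up to sign, and the elements over $\pi=1$ are those of $E$.

Assume that $S\subseteq L$ is a spread set. The \textit{fibre} $S_\pi$ is the set of elements of $S$ over $\pi$. It is \textit{split} at $m$ if $\eps_m$ is not constant on it. Two elements of a fibre \textit{differ at} the indices where their signs differ. The \textit{cell} $(m,n)$ is the union of the fibres $S_\pi$ with $m\pi=n$; we call $(m,m\pi)$ the cell of $\pi$ at $m$. The sign $\eps_m$ divides this cell into two \textit{octets}. An octet maps either eigenspace of $t_m$ sharply transitively onto an eigenspace of $t_n$, so it has eight elements. For an octet $O$ and $i\neq j$ put
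\[ F_\pi(ij)=\sum_{s\in S_\pi}\eps_i(s)\eps_j(s),\qquad F^O_\pi(ij)=\sum_{s\in S_\pi\cap O}\eps_i(s)\eps_j(s). \]

\begin{claim} \label{cl:basic}
(a) Two elements of a fibre are equal up to sign or differ at exactly two indices.

(b) If $S_\pi$ and $S_\rho$ are nonempty and $\pi\rho^{-1}$ is a $3$-cycle fixing $i$ and $j$, then $\eps_i\eps_j$ is constant on $S_\pi\cup S_\rho$.

(c) If $S_\pi$ is nonempty, then $F_\pi(ij)\neq0$ for some $i\ne j$.
\end{claim}
\begin{proof}
(a) They differ at an even number of indices. If this number were $4$, their quotient would be some $\pm t_i$, which has fixed vectors.

(b) Otherwise some quotient $x$ over this $3$-cycle has, say, $\eps_i(x)=1$ and $\eps_j(x)=-1$. Then $x^3=\pm t_i$. So $x^3=1$ on an $x$-invariant subspace of dimension $2$, and in characteristic $3$ this gives $x$ a fixed vector.

(c) By (a), the distinct sign vectors $(\eps_i)$ of the fibre have Gram matrix $4I+J$, where $J$ is the all-one matrix. So there are at most five of them. The corresponding vectors $(\eps_i\eps_j)_{i<j}$ have Gram matrix $12I-2J$, which is nonsingular in size at most $5$. Hence they are linearly independent.
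\end{proof}

In the next claim $O$ is an octet at $m$, the letters $i,j,k,l$ denote the other four indices, and $V_4$ is the group of double transpositions fixing $m$. We call the pair $ij$ \textit{balanced} in $O$ if $F^O_\pi(ij)=F^O_{(ij)(kl)\pi}(ij)$ for all $\pi$.

\begin{claim} \label{cl:octet}
Every octet $O$ is of one of the following kinds.
\begin{itemize}
\item[(Q)] $O$ lies over a single coset $V_4\pi$, and all six pairs are balanced.
\item[(C)] There is a partition $ij|kl$, the \textit{axis} of $O$, such that $O$ lies over a coset $\langle(ij),(kl)\rangle\pi$. All elements of $O$ have the same effect on $t_i\wedge t_j$, and also on $t_k\wedge t_l$. The other four pairs are balanced. The elements over even and over odd permutations form two \textit{halves} of size $4$. A half is either a \textit{quadruple} $\{\pm s,\pm s'\}$ in one fibre, with $s,s'$ differing at $i,j$ or at $k,l$, or it meets two fibres, each in two elements that are not negatives of one another.
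\item[(H)] $O$ meets every fibre in $0$ or $2$ elements. It contains two elements of some $S_\pi$ that differ at $i,j$, and an element of some $S_\rho$ such that $\pi\rho^{-1}$ is a $3$-cycle fixing $l$ and $m$.
\end{itemize}
\end{claim}
\begin{proof}
The assertions are invariant under right translation, so let $1\in O$. An element $s\in O$ then induces elements $g,h\in\GL(2,3)$ on the two eigenspaces of $t_m$. On either eigenspace, the elements $\pm t_it_j$ induce the six elements of order $4$ in $Q_8$. Moreover $t_it_j=\pm t_kt_l$ there, with opposite signs on the two eigenspaces. Consequently the real span $\Lambda$ of the six $t_i\wedge t_j$ is the sum of two $3$-spaces, with bases $t_i\wedge t_j\pm t_k\wedge t_l$. The element $s$ acts on them as $g$ and $h$ act on these six elements by conjugation, that is, by rotations of a cube.

In particular, the cosets $Q_8g$ and $Q_8h$ both record how $s$ permutes the three partitions $ij|kl$. The three kinds of sets in Lemma \ref{lm:nine} meet $1$, $2$ and $4$ cosets of $Q_8$. So the elements $g$ and the elements $h$ form spread sets of the same kind.

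If both sets are $Q_8$, then $O$ lies over $V_4$ and $\sum_{s\in O}s$ annihilates $\Lambda$. For $\pi\in V_4$, the coefficient of $t_{i\pi}\wedge t_{j\pi}$ in the image of $t_i\wedge t_j$ is $F^O_\pi(ij)-F^O_{(ij)(kl)\pi}(ij)$. This gives (Q).

If both sets are cyclic, they centralize the same element $t_it_j$, so $O$ fixes $t_i\wedge t_j$ and $t_k\wedge t_l$. On the even half, $g$ and $h$ each run through a cyclic group of order $4$. The sum of this half therefore annihilates the other four basis vectors of $\Lambda$. An element of this half lies in $E$ exactly when $g$ and $h$ are both scalar or both nonscalar. If this holds for all four elements, the half is $\{\pm1,\pm t_it_j\}$ or $\{\pm1,\pm t_kt_l\}$. Otherwise each of its two fibres contains one element with $g$ scalar and one with $g$ nonscalar. After a translation the same applies to the odd half. This gives (C).

In the last case we can translate so that both sets have the form $H_a$. Then $O$ consists of $\pm1$ and three pairs $s,s^3$, one for each partition. Such an $s$ lies over an odd permutation and fixes $t_i\wedge t_j$ and $t_k\wedge t_l$ for its partition. So it acts, say, as a quarter turn on $\langle t_i,t_j\rangle$ and as $\pm1$ on $\langle t_k,t_l\rangle$. Thus $s$ and $s^3$ lie over $(ij)$ and differ at $i,j$. Transpositions belonging to different partitions have a $3$-cycle as quotient. This gives (H).
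\end{proof}

\begin{claim} \label{cl:split}
Let $S_\pi$ be split exactly at $1$ and $2$, and let all octets in its cells at $1$ and $2$ be of kind (Q). Then the cell of $\pi$ at $1$ consists of four fibres of equal size. In particular $|S_\pi|=4$.
\end{claim}
\begin{proof}
Both octets of this cell meet $S_\pi$. So the cell lies over $\pi$ and the three permutations $\rho=(ij)(2k)\pi$ with $\{i,j,k\}=\{3,4,5\}$. With $\rho'=(ij)(1k)\pi$, balance gives $F_\rho(ij)=F_{\rho'}(ij)=F_\pi(ij)=\pm|S_\pi|$. By \ref{cl:basic}(b), $\eps_i\eps_j$ is constant on $S_\rho$. Hence $|S_\rho|=|S_\pi|$.
\end{proof}

\begin{claim} \label{cl:noH}
There is no octet of kind (H).
\end{claim}
\begin{proof}
Take the two elements of $S_\pi$ described in (H), with $(i,j,k,l,m)=(1,2,3,4,5)$. By \ref{cl:basic}(b), $\eps_4\eps_5$ is constant on $S_\pi$. A third element of $S_\pi$ would lie in the other octet at $5$, so it would differ from both at $4$ and $5$, against \ref{cl:basic}(a). Thus $|S_\pi|=2$. Each octet in the cells of $\pi$ at $1$ and $2$ meets $S_\pi$ in a single element, so it is of kind (Q). This contradicts \ref{cl:split}.
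\end{proof}

\begin{claim} \label{cl:fibre}
Every nonempty fibre $S_\pi$ contains a half of an octet of kind (C), with an axis $ij|kl$ such that $S_{(ij)(kl)\pi}$ is empty. The fibre is either \textit{small}, that is, equal to this quadruple, or \textit{large}. A large fibre has eight elements and is split at exactly three indices, where it takes four sign patterns twice each.
\end{claim}
\begin{proof}
Choose $i,j$ with $F_\pi(ij)\neq0$. As $m$ varies, the three permutations $(ij)(kl)\pi$ lie in one cell at $i$, and their quotients are $3$-cycles. By \ref{cl:noH} no octet meets two of these three fibres, so one of them is empty. For this $m$, the pair $ij$ is unbalanced in some octet $O$ meeting $S_\pi$. Hence $O$ is of kind (C) with axis $ij|kl$, and $O\cap S_\pi$ is a quadruple $\{\pm s,\pm s'\}$.

Relabel so that $m=5$ and $s,s'$ differ at $1,2$. Any further element of $S_\pi$ lies in the other octet $O'$ of the cell. By \ref{cl:basic}(a), it differs from $s$ at $1,5$ or at $2,5$. If such elements exist, then $F^{O'}_\pi(34)\neq0$. As before, $O'\cap S_\pi$ is then a quadruple, and $S_\pi$ is large.
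\end{proof}

\begin{claim} \label{cl:small}
There is no small fibre.
\end{claim}
\begin{proof}
Let $S_\pi$ be small and split at $1,2$. The octets in its cells at $1$ and $2$ meet it in pairs $\pm s$, so they are of kind (Q). By \ref{cl:split}, the cell at $1$ consists of four small fibres over a coset of $V_4$. All four are split at $1$. Indeed, for $\rho$ as in the proof of \ref{cl:split}, the product $\eps_i\eps_j$ is constant on $S_\rho$, while $F_\rho(2k)=F_\pi(2k)=0$.

Call such a cell \textit{full}. Its \textit{parity} is the common parity of its four permutations. Regard every small fibre as an edge joining the two full cells at which it is split. This gives a $4$-regular graph, which is simple because two permutations in a coset of $V_4$ agree at only one index. Adjacent cells have the same parity and differ in both coordinates.

By \ref{cl:fibre} we may assume that $S_\pi$ is a half of an octet at $5$ with axis $12|34$, and that $S_{(12)(34)\pi}$ is empty. The fibre $S_{(34)\pi}$ is also empty, since the cell of $\pi$ at $1$ is full. So the other half is a quadruple in $S_\tau$, where $\tau=(12)\pi$.

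Suppose that $S_\tau$ is large. Its remaining quadruple has $\eps_1\eps_2$ constant and lies in the second octet of the cell at $5$. In kind (Q) this octet would meet $S_{(34)\pi}$, and in kind (C) it would meet $S_\pi$ or $S_{(12)(34)\pi}$. None of this is possible, so $S_\tau$ is small. It is not split at $3$, because its cell at $3$ contains $S_\pi$, of the opposite parity. Hence it is split at $1,2$. We have shown:
\begin{center}
if $(m,n)$ and $(m',n')$ are adjacent, then $(m,n')$ is full and has the opposite parity.
\end{center}

Thus both parities occur, and each accounts for at least $10$ edges. There are at most $80/4=20$ edges, so each parity forms a complete graph on five vertices. Full cells of equal parity therefore have distinct first coordinates and distinct second coordinates. But then the four neighbours of $(m,n)$ produce four full cells $(m,n')$ of equal parity, a contradiction.
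\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:extra}]
Now $S$ consists of ten large fibres, and each cell consists of two of them. The two fibres of a cell at $m$ are either both split at $m$, or both unsplit with opposite signs $\eps_m$.

Let $S_\pi$ be split at $1,2,3$, and let $\{i,j,m\}=\{1,2,3\}$. Each octet in the cell of $\pi$ at $m$ contains a quadruple of $S_\pi$, on which $\eps_4\eps_5$ is constant. So the second fibre of this cell lies over $(ij)(45)\pi$ in kind (Q), and over $(45)\pi$ or $(ij)\pi$ in kind (C). By \ref{cl:fibre}, kind (C) occurs for some $m$, say for $m=1$.

Suppose that the second fibre at $1$ lies over $\rho=(23)\pi$. Then $S_\pi$ and $S_\rho$ fill their cells at $1,4,5$, and $S_\rho$ is also split at $1,2,3$. The remaining cells of $\pi$ and $\rho$ must be of kind (Q). So the fibres over $(13)(45)\pi$, $(12)(45)\pi$ and $(13)(45)\rho$ are nonempty. All three lie in the cell $(4,5\pi)$, which is impossible.

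Hence the second fibre lies over $(45)\pi$, and it too is split at $1,2,3$. In this way the ten fibres fall into five couples. Each fibre has two constant signs, which gives twenty signs in all. Both fibres of the couple $\pi,(45)\pi$ have the same effect on $t_4\wedge t_5$, so their four constant signs have product $-1$. The product of all twenty signs is therefore $(-1)^5$. On the other hand, they form ten opposite pairs, one in each cell with unsplit fibres. So their product is $(-1)^{10}$, a contradiction.
\end{proof}

\section{Enumeration of the exceptional spread sets}

\begin{proposition} \label{pr:prime}
Let $p=19$ or $29$, $N=\SL(2,5)$ and $G=N\F_p^*$. Up to parastrophy, exactly $3$ or $8$ spread sets, respectively, contain $1$ and generate $G$. Every spread set in $G$ is a union of cosets of $N$.
\end{proposition}
\begin{proof}
Let $S\subseteq G$ be a spread set, and first let $p=19$. On the three points of \ref{cl:local}, either $k$ or $c$ is constant. So on each coset $Nz$, either $X_g$ is a constant singleton or $m$ takes only the values $0$ and $3$. In the second case, the elements $n\in N$ with $m(nz)=3$ meet every coset of every Sylow $3$-subgroup once. Their $40$ images in $A_5$ then take every pair to every pair four times, against Lemma \ref{lm:pairs}. Thus $S$ is a union of cosets of $N$.

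Let $p=29$. The vector stabilizers are generated by the involutions $r=\sqrt{-1}\,n$, where $n\in N$ has order $4$. For each such $r$, exactly one of $g$ and $rg$ lies in $S$. Hence $S$ is invariant under the products of two of these involutions, and such products generate $N$.

It follows that the spread sets in $G$ are the preimages of the transversals to the subgroup of order $3$ in $G/N\cong\Z_9$, or of order $2$ in $G/N\cong\Z_{14}$. By Lemma \ref{lm:normal}, we have to count transversals up to translation and negation. In $\Z_9$ there are three, with gaps $(1,1,7)$, $(1,4,4)$ and $(2,2,5)$, and each generates $\Z_9$. A transversal in $\Z_7\times\Z_2$ amounts to a set of vertices of a heptagon, taken up to symmetry and complementation. There are $1,1,3,4$ such sets of size $0,1,2,3$. Only the empty set gives a proper subgroup.
\end{proof}

\begin{proposition} \label{pr:81}
Let $G$ be the normalizer of $N=\SL(2,5)$ in $\GL(4,3)$. A spread set $S\subseteq G$ with $1\in S$ generates either $G$ or a subgroup of a conjugate of $\GamL(1,81)$. Up to parastrophy, exactly $21$ of these spread sets generate $G$.
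\end{proposition}

We recall the structure of $G$. We have $N\le\SL(2,9)$ and $G\le\GamL(2,9)$. Let $Z=\F_9^*$, and let $i\in Z$ have order $4$. Then $G/Z\cong S_5$ acts on the ten points of $\PG(1,9)$ as it does on pairs. The $\F_9$-linear elements form $NZ$ and lie over the even permutations. The other elements will be called \textit{antilinear}.

A vector stabilizer maps isomorphically onto the stabilizer $S_3\times S_2$ of a pair, so it contains an antilinear involution. Let $\sigma$ be the image of this involution in $G/N$, and let $\rho$ be the image of a generator of $Z$. Then $G/N=\langle\rho,\sigma\rangle$ is dihedral of order $8$. Thus $G/\langle-1\rangle$ consists of all $(\pi,\sigma^t\rho^u)$ with $\pi\in S_5$ of sign $(-1)^t$.

The group $N$ has two orbits of length $40$ on the nonzero vectors, and each meets every point of $\PG(1,9)$ in an orbit of $\langle i\rangle$. Their common stabilizer $G_1$ has index $2$, is given by even $u$, and contains all vector stabilizers. So a spread set in $G$ consists of two \textit{halves}, one in each coset of $G_1$, and these can be chosen independently. Each half is a translate of a set $X\subseteq G_1$ that is sharply transitive on both orbits.

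\begin{claim} \label{cl:half}
We have $X=-X$, and $X$ lies over a coset of the normalizer of a Sylow $5$-subgroup of $S_5$.
\end{claim}
\begin{proof}
An antilinear element of $G_1$ that fixes a point $\F_9v$ acts on it by $\lambda v\mapsto\lambda^3cv$, with $c$ a square. So it has a fixed vector. The only odd permutations fixing no pair are the $4$-cycles. Hence the image $Y$ of $X$ in $S_5$ satisfies the hypotheses of Lemma \ref{lm:pairs}.

Let $1\in X$, and let $x\in X$ send some nonzero vector $v$ to $-v$. By the lemma, the image of $x$ has order at most $2$ and is even. If it had order $2$, the eigenvalues of $x$ would be $-1$ and $1$. Thus $x=-1$, and translation gives $X=-X$.

We claim that $Y$ contains a coset of a group of order $5$. Suppose first that $X=iX$. Then $Y$ has five distinct even members, each occurring four times. No quotient of two of them fixes a pair, so all these quotients are $5$-cycles. The five permutations are therefore the rows of a Latin square without a $2\times2$ subsquare. Of the two isotopy classes of Latin squares of order $5$, only the cyclic one has this property.

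Otherwise we may assume that $1\in X$ and $i\notin X$. Every pair is then fixed by exactly two further elements $\pm x$ of $X$, and these lie over a double transposition. View $(ab)(cd)$ as the edge joining $ab$ and $cd$ in the Petersen graph. We obtain a perfect matching. The Petersen graph has exactly six perfect matchings, and they are formed by the involutions of the six dihedral subgroups of order $10$. This proves the claim.

After a translation, $Y$ contains a subgroup of order $5$. No quotient is a $3$-cycle or a transposition, so $Y$ normalizes this subgroup by Lemma \ref{lm:coset}.
\end{proof}

Identify $S_5$ with $\PGL(2,5)$ acting on $\PG(1,5)$. Let $F=C\langle a\rangle$ be the stabilizer of $0$, where $|C|=5$ and $a\colon z\mapsto2z$. Let $w\colon z\mapsto1/z$. Then $a$ is odd, $w$ is even and $waw=a^{-1}$. The preimage of $C$ in $G$ is cyclic of order $40$ and spans a field $\F_{81}$. So the preimage $M$ of $F$ lies in $\GamL(1,81)$.

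The nontrivial elements of $M$ with a fixed vector are the ten involutions lying over $(Ca^2,\rho^2)$. They generate a dihedral group, whose rotations are the ten elements over $(C,1)$. Argue as for $p=29$. The possible sets $X\subseteq M\cap G_1$ are then the unions of four of the ten-element sets over $(Ca^t,\sigma^t\rho^u)$, with $u$ even, containing exactly one of the two sets with parameters $(t,u)$ and $(t+2,u+2)$.

\begin{proof}[Proof of Proposition \ref{pr:81}]
By \ref{cl:half}, each half of $S$ lies over the set of permutations taking one given point of $\PG(1,5)$ to another. If this set is the same for both halves, then $S$ lies in a conjugate of $M$. If not, the image of $\langle S\rangle$ in $S_5$ contains a $5$-cycle and an element not normalizing the group it generates. Then $\langle S\rangle\ge N$. As $S$ meets every coset of $\langle\rho^2\rangle$ in $G/N$, we get $\langle S\rangle=G$.

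In this case we use the double transitivity of $\PGL(2,5)$. Up to parastrophy, the half in $G_1$ lies over $F$, and the other half lies over $Fw$ (\textit{type A}) or over $wFw$ (\textit{type B}). By Lemma \ref{lm:normal}, only translations by elements of $G$ and inversion need to be considered. They do not mix the two types, and inversion is relevant only in type B.

For $t,u\in\Z_4$, let $[t,u]$ be the set of ten elements lying over $\sigma^t\rho^u$ and over the following coset: $Ca^t$ if $u$ is even, and $Ca^tw$ or $wCa^tw$, according to the type, if $u$ is odd. A spread set of a given type is an arbitrary choice of one symbol from each pair $[t,u]$, $[t+2,u+2]$.

The operations preserving a normal form either keep the halves or interchange them. Those that keep them multiply on the right by elements over $\langle a\rangle$, and on the left by elements over $F$ in type A and over $\langle a\rangle$ in type B. The group $\Gamma$ induced on the symbols is therefore generated as follows.
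\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Operation & Type A & Type B\\
\hline
left multiplication by $(a,\sigma)$ & $[t+1,u]$ & $[t+(-1)^u,u]$\\
right multiplication by $(a,\sigma)$ & $[t+(-1)^u,-u]$ & $[t+(-1)^u,-u]$\\
conjugation by $(1,\rho)$ & $[t,u+2t]$ & $[t,u+2t]$\\
$x\mapsto x(w,\rho)$, resp.\ $(w,1)x(w,\rho)$ & $[t,u+1]$ & $[t,u+1]$\\
inversion & & $[-t,-(-1)^tu]$\\
\hline
\end{tabular}
\end{center}

Divide the symbols into four \textit{blocks} according to $(\alpha,\beta)=(t,u)\bmod2$. In each block, the two chosen symbols have the same $t$ or the same $u$. We speak of a \textit{$t$-block} or a \textit{$u$-block}, and we write the common value as $\alpha+2b$ or $\beta+2b$, with a \textit{bit} $b$. The group $\Gamma$ permutes the blocks as the translation group of $\F_2^2$.

Let $K$ be the kernel of this action. For functions $f,f'$ of $(\alpha,\beta)$, let $(f,f')$ denote the map $[t,u]\mapsto[t+2f,u+2f']$. It adds $f$ to the bits of the $t$-blocks and $f'$ to those of the $u$-blocks. From the generators above we find
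\begin{align*}
K&=\langle(1,0),(0,1),(0,\alpha),(\beta,\beta)\rangle &&\text{in type A},\\
K&=\langle(1,0),(0,1),(0,\alpha),(0,\beta),(\alpha,\alpha\beta)\rangle &&\text{in type B}.
\end{align*}
Up to translation there are seven possibilities for the set of $t$-blocks. For each, the number of $K$-orbits is the index of the image of $K$ in the group $\F_2^4$ of all bit changes. These numbers are listed in Table \ref{tab:orbits}.

\begin{table}[ht]
\begin{tabular}{|l||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{Type A} & \multicolumn{2}{c|}{Type B}\\
$t$-blocks & $K$-orbits & $\Gamma$-orbits & $K$-orbits & $\Gamma$-orbits\\
\hline\hline
none & 2 & 2 & 1 & 1\\
one & 1 & 1 & 1 & 1\\
two, with equal $\beta$ & 2 & 1 & 1 & 1\\
two, with equal $\alpha+\beta$ & 1 & 1 & 1 & 1\\
two, with equal $\alpha$ & 2 & 1 & 2 & 2\\
three & 2 & 2 & 2 & 2\\
four & 4 & 2 & 4 & 3\\
\hline
total & & 10 & & 11\\
\hline
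\end{tabular}
\medskip
\caption{Parastrophy classes of order $81$} \label{tab:orbits}
\end{table}

It remains to see which $K$-orbits are fused by $\Gamma$. We go through the rows with more than one $K$-orbit.
\begin{itemize}
\item With no $t$-block, in type A, the sum of the bits separates the $K$-orbits and is $\Gamma$-invariant.
\item With two $t$-blocks of equal $\beta$, in type A, the values of $t$ are $j$ and $j+1$. The parity of $j$ separates the $K$-orbits, and $[t+1,u]$ changes it.
\item With two $t$-blocks of equal $\alpha$, in type A, the sum of the bits separates the $K$-orbits, and $[t,u+1]$ changes it. In type B the orbits are distinguished by whether the two values of $t$ coincide, and this is $\Gamma$-invariant.
\item A set of three blocks is preserved by no nontrivial translation.
\item With four $t$-blocks, let $j_\beta$ and $j_\beta+1$ be the values of $t$ for given $\beta$. In type A the $\Gamma$-orbits are given by the parity of $j_0-j_1$. In type B they are given by $j_0+j_1\in\Z_4$, up to the map $x\mapsto-2-x$.
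\end{itemize}
So there are $10+11=21$ classes.
\end{proof}

\begin{proposition} \label{pr:a7}
Every spread set in $A_7\le\GL(4,2)$ is a translate of the set consisting of $1$ and the fourteen $3$-cycles supported on the lines of a Fano plane on $\{1,\dots,7\}$. All these sets are spread sets.
\end{proposition}

We use the classical description of this action. The $35$ lines of $\PG(3,2)$ correspond to the triples of letters. Two distinct lines meet if and only if their triples share exactly one letter. A point stabilizer is the group of a Fano plane, so the fixed point free elements are the $3$-cycles, the $5$-cycles, and the elements of order $6$, which have cycle type $3\cdot2\cdot2$. The last assertion of the proposition follows at once.

Let $S$ be a spread set, and let $n_{jk}$ be the number of its elements taking the letter $j$ to $k$. For any two lines $\ell,\ell'$ we have $\sum_{s\in S}|\ell s\cap\ell'|=9$. Two lines have an odd number of common points exactly when their triples have an odd number of common letters. So every $3\times3$ submatrix of $(n_{jk})$ has an odd sum. It follows that \emph{all $n_{jk}$ are odd}.

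For $s\in S$, let $a,b,c$ be the numbers of quotients $ts^{-1}$, $t\in S$, of order $3,5,6$. Then $a+b+c=14$. Put
\begin{equation} \label{eq:theta}
\theta(s)=\sum_jn_{j,js}=7+4a+2b.
\end{equation}
When studying one element $s$ we translate it to $1$. Then the numbers $w_x(\ell)=|\ell\cap\ell x|$ satisfy
\begin{equation} \label{eq:six}
\sum_{x\in S\setminus\{1\}}w_x(\ell)=6.
\end{equation}
Their nonzero values are as follows.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$x=(123)$ & $3$ on $123$ and on the four triples inside $4567$\\
$x=(12345)$ & $1$ on $\{i,i+2,6\}$, $\{i,i+2,7\}$, $\{i,i+1,i+3\}$, with $i$ mod $5$\\
$x=(123)(45)(67)$ & $3$ on $123$, and $1$ on the triples with two letters from $123$\\
\hline
\end{tabular}
\end{center}

\begin{claim} \label{cl:formulas}
Let $j\ne k$, and let $a_{jk}$ be the number of $3$-cycles in $S$ moving both letters. For $x$ of order $6$, put $q_{jk}(x)=2$ if $(jk)$ is a cycle of $x$, put $q_{jk}(x)=1$ if $j,k$ lie in different $2$-cycles of $x$, and put $q_{jk}(x)=0$ otherwise. Let $q_{jk}$ be the sum of these numbers over $S$. Then
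\[ n_{jj}\equiv1+2b\pmod4,\qquad n_{jk}+n_{kj}=\tfrac23b-6+4a_{jk}+2q_{jk}. \]
In particular, $3$ divides $b$.
\end{claim}
\begin{proof}
Let $W_j$ and $W_{jk}$ be the sums of $w_x$ over the triples containing $j$, respectively $j$ and $k$. By \eqref{eq:six}, their sums over all $x\ne1$ in $S$ are $90$ and $30$. We write $[P]$ for the truth value of $P$. From the table, $W_j+2[jx=j]$ is $7$ for a $5$-cycle, and $3$ or $11$ otherwise. Likewise,
\[ W_{jk}-W_j-W_k+3[jx=k]+3[kx=j] \]
equals $-10$ for a $5$-cycle, $-12+12[x\text{ moves }j\text{ and }k]$ for a $3$-cycle, and $-12+6q_{jk}(x)$ for an element of order $6$. Now sum over $x$.
\end{proof}

For $g$ of order $6$, let $A_g$ be the support of its $3$-cycle. If $S$ contains $g$ and a $3$-cycle with support $A$, then $|A\cap A_g|\ge2$. Indeed, otherwise their quotient is a $7$-cycle or fixes exactly one letter. Equation \eqref{eq:six} for $\ell=A$ now shows that
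\begin{equation} \label{eq:c3}
a>0\quad\text{implies}\quad c\le3.
\end{equation}

\begin{claim} \label{cl:beven}
The number $b$ is even for every $s\in S$. Hence $n_{jk}\equiv1\pmod4$ for all $j,k$.
\end{claim}
\begin{proof}
Suppose that the set $S_1$ of elements with odd $b$ is nonempty. By \ref{cl:formulas}, we have $s\in S_1$ if and only if $n_{j,js}\equiv3\pmod4$, for any one $j$. So in each row of $(n_{jk})$ the entries congruent to $3$ add up to $|S_1|$. Moreover, elements of $S_1$ and $S\setminus S_1$ agree at no letter, so $c\ge15-|S_1|$ on $S_1$.

The rows have odd entries with sum $15$. Hence, up to order, all rows are $(3,3,3,3,1,1,1)$, or all are $(5,3,3,1,1,1,1)$, or all are $(7,3,1,1,1,1,1)$. In the first two cases $\theta=21$ on $S_1$. This forces $(a,b,c)=(2,3,9)$, against \eqref{eq:c3}. In the third case $|S_1|=10$. So on $S_1$ we have $c\ge5$, $a=0$ and $\theta\le25$. But the sum of $\theta$ over $S_1$ is $7(7^2+3^2)>250$.
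\end{proof}

\begin{claim} \label{cl:c}
If $c>0$, then $a=0$ and $c\in\{8,14\}$.
\end{claim}
\begin{proof}
We now have $a+c\in\{2,8,14\}$, and all $q_{jk}$ are even by \ref{cl:formulas}. The pairs $jk$ with $q_{jk}(g)=1$ form a quadrangle on the complement of $A_g$. So the $c$ quadrangles add up to zero modulo $2$, and in particular $c\ne1$.

If $c=2$, the two elements of order $6$ are $g$ and $g^{-1}$. A $3$-cycle in $S$ would agree with one of them at exactly one or three letters, which is not allowed. So $a=0$.

Let $c=3$, so that $a\ge5$. By \eqref{eq:six}, the three sets $A_g$ are not all equal. The quadrangles are therefore those of a complete bipartite graph $K_{2,3}$. Thus the three sets $A_g$ are distinct and share two letters $u,v$. Let $A$ be the support of a $3$-cycle in $S$. It meets each $A_g$ in at least two letters, so it contains $u$ and $v$. By \eqref{eq:six}, it is none of the $A_g$ and supports only one $3$-cycle of $S$. This gives $a\le2$, a contradiction.

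Together with \eqref{eq:c3}, this shows that $a$ and $c$ are never both positive, for any $s\in S$. Finally, if $c=2$, then $g$ has a quotient of order $6$ with $1$ and a quotient of order $3$ with $g^{-1}$. So $c\ne2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:a7}]
By \ref{cl:beven}, each row of $(n_{jk})$ has one entry $9$ or two entries $5$, and all its other entries are $1$. If $f$ rows contain a $9$, then
\[ \sum_{s\in S}\theta(s)=\sum_{j,k}n_{jk}^2=385+32f. \]
By \eqref{eq:theta} and \ref{cl:c}, an element with $c>0$ has $\theta\le19$. An element with $c=0$ has $a=2,8,14$ and $\theta=39,51,63$, respectively.

Suppose that some element has $c>0$. Then at least nine elements do. The others have $a\le5$, so $\theta=39$. The sum is at most $9\cdot19+6\cdot39=405$, whence $f=0$. But then $\theta\le35$ throughout, and the sum is at most $15\cdot19<385$, a contradiction.

So $c=0$ throughout. The sum is at least $15\cdot39$, which gives $f=7$. Then $\theta\equiv7\pmod8$, so the value $51$ does not occur. As the sum is $609>15\cdot39$, some element has $a=14$. Translate it to $1$. By \ref{cl:formulas} we have $a_{jk}\ge2$ for all pairs, and equality holds because $14\cdot3=21\cdot2$. No two of the $3$-cycles have disjoint supports, so by \eqref{eq:six} every support occurs twice. The seven supports therefore form a Fano plane.
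\end{proof}

\section{Isomorphisms of the translation planes}
\label{sec:iso}

\begin{proposition} \label{pr:iso}
Let $G$ be one of the three groups in Propositions \ref{pr:prime} and \ref{pr:81}. Let $S$ and $S'$ be spread sets that contain $1$ and generate $G$. If their translation planes are isomorphic, then $S$ and $S'$ are parastrophic.
\end{proposition}
\begin{proof}
Suppose not. Then some pair of components of the spread of $S$, other than $\{0,\infty\}$, gives a parastrophe of $S'$. After translating and inverting $S$, we may assume that this pair is $\{1,\infty\}$ or $\{1,g\}$ with $g\in S$. By Lemma \ref{lm:normal}, the corresponding spread set of Section \ref{sec:spread} generates a conjugate $G^*$ of $G$.

Let $\chi(x)$ be the quadratic character of $\det x\in\F_p$. We have $\chi=1$ on $G$, hence on $G^*$. For $p=19,29$, the set $S$ contains an element $t\in N$ of order $4$, and $\det(1-t)=2$ is a nonsquare. For $p=3$, it contains an element $t$ of order $5$, and $\det(1-t)=5$ is a nonsquare. This excludes the pair $\{1,\infty\}$. So $G^*$ contains the maps $r(t)$ of \eqref{eq:r}, and
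\begin{equation} \label{eq:twin}
\chi(t-1)=\chi(t-g)\qquad\text{for all } t\in S\setminus\{1,g\}.
\end{equation}

\emph{Let $p=19$ or $29$.} Then $N\subseteq S$. Write $g=zn_0$ with $z$ scalar and $n_0\in N$, taking $z=1$ if $g\in N$. The class functions $f(n)=\chi(1-n)$ and $f'(n)=\chi(1-zn)$ on $N$ satisfy $f(n)=f'(n^{-1}n_0)$ for $n\neq1,g$. By redefining $f(1)$, and also $f'(1)$ if $g\in N$, we make this hold for all $n$. Conjugating, we see that $f'$ is invariant under right multiplication by all commutators $n_0^{-1}n_0^k$ with $k\in N$. Unless $n_0=\pm1$, these generate $N$. But $f$ is not constant, since $f(-1)=1$ and $f=-1$ on the elements of order $4$. Hence $g$ is a scalar.

If $g=-1$, then \eqref{eq:twin} fails for $t\in N$ of trace $1$, because $3$ is a nonsquare. Otherwise, let $n\in N$ have trace $x\neq\pm2$. Then
\[ \frac{(\tr r(n))^2}{\det r(n)}=\frac{(1+g)^2(2-x)}{1+g^2-gx}. \]
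The right side is an injective function of $x$, and $x$ takes seven values. But $\tr^2/\det$ takes only five values on $G$, one for each conjugacy class of $A_5$. This is a contradiction.

\emph{Let $p=3$.} We may assume that the half of $S$ containing $1$ lies in $M$. It contains $\pm C$, where $C$ now denotes the subgroup of order $5$ in $M$. We first show that $g\in CZ$.

Suppose not. For $1\ne y\in C$ we have $\det(1-y)=-1$ and $\det(1+y)=1$. By \eqref{eq:twin} for $t=\pm y$, the element $x=y^{-1}g$ satisfies $\det(1-x^2)=-1$. It is not antilinear, since an antilinear $x$ is conjugate to $-x$ under $i$. So $x=zn$ with $z\in Z$ and $n\in N$, and the determinant of $1-x^2$ over $\F_9$ is
\[ z^2\bigl((z+z^{-1})^2-(\tr n)^2\bigr). \]
If $\tr n\in\F_3$, the bracket lies in $\F_3$. The determinant is then a square in $\F_9$, and its norm is not $-1$. Hence $\tr n\notin\F_3$, that is, $x$ lies over a $5$-cycle. So a coset of $C$ in $S_5$, other than $C$, contains four $5$-cycles. This is impossible inside the normalizer of $C$, and impossible outside it by Lemma \ref{lm:coset}.

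Thus $g\in CZ\subseteq\F_{81}$. Let $1\ne y\in C$. If $g\notin\F_9$, then $r(0)\in\F_{81}\setminus\F_9$, and otherwise $r(y)\in\F_{81}\setminus\F_9$. This element of $G^*$ has determinant $1$, so it lies in $CZ$ but not in $Z$. Hence $C\le G^*$. The group $G^*$ is semilinear over a field of order $9$ which centralizes $C$, and this field can only be $\F_9\subseteq\F_{81}$.

Now take an antilinear $t\in S\cap M$; it lies over a $4$-cycle. The map $r=r(t)$ is linear or antilinear, and $t\,r-g\,r=t-1$. We compare linear and antilinear parts. If $r$ is linear, then $r=1$ and $g=1$. If $r$ is antilinear, then $r=-t^{-1}$ and $g=t^2$, which lies over an involution. Both are impossible.
\end{proof}

\section{Right multiplication groups of finite quasifields}

We can now assemble the theorem of \cite{Nagy}.

\begin{theorem} \label{th:main}
Let $Q$ be a finite right quasifield of order $p^d$, with $p$ prime, and let $G=\RMlt(Q^*)$. Then at least one of the following is true.
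\begin{enumerate}
\item $G\le\GamL(1,p^d)$, and $Q$ coordinatizes a generalized Andr\'e plane.
\item $G\trianglerighteq\SL(d/e,p^e)$ for a divisor $e<d$ of $d$.
\item The prime $p$ is odd, and $G\trianglerighteq\Sp(d/e,p^e)$ for a divisor $e$ of $d$.
\item $p^d\in\{5^2,7^2,11^2,23^2,29^2,59^2\}$, the group $G$ is one of the seven regular groups of Zassenhaus, and $Q$ coordinatizes the corresponding nearfield plane.
\item $p^d\in\{5^2,7^2,11^2\}$, and $G$ is a solvable exceptional group. These are the quasifields described by Kallaher \cite{Kallaher}.
\item $p^d=3^4$, $19^2$ or $29^2$, and $G$ is the normalizer of $\SL(2,5)$ in $\GL(d,p)$. Up to isomorphism, exactly $21$, $3$ or $8$ translation planes arise, respectively.
\item $p^d=16$ and $G=A_7$. The planes that arise are the Lorimer--Rahilly plane and the Johnson--Walker plane.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S$ be the spread set of $Q$. We go through the list in Section \ref{sec:hering}. In case (a), identify $Q$ with $\F_{p^d}$ so that the identity elements correspond. The multiplication then has the form $x\cdot a=x^{\lambda(a)}a$ with field automorphisms $\lambda(a)$, which is the definition of a generalized Andr\'e system. Case (b) gives (2), and case (c) with $p$ odd gives (3).

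In cases (c) and (d) with $p=2$, and for $G_0=A_6$, the group $G$ lies in some $\mathrm{\Gamma Sp}(n,q)$ with $q$ even and $n\geq4$. Proposition \ref{pr:easy} excludes these groups, as well as $\SL(2,13)$. Proposition \ref{pr:extra} excludes $G_0=2^{1+4}$.

If $G$ is exceptional and regular, then $S=G$ and (4) holds. This covers the orders $23^2$ and $59^2$, where the whole normalizer is regular. By Proposition \ref{pr:eleven}, it also covers $G_0=\SL(2,5)$ for the order $11^2$. The remaining groups with $G_0=\SL(2,3)$ give (5). The remaining groups with $G_0=\SL(2,5)$ give (6), by Propositions \ref{pr:prime}, \ref{pr:81} and \ref{pr:iso}.

Finally, let $G=A_7$. The $30$ Fano planes on seven letters form two $A_7$-orbits. So by Proposition \ref{pr:a7} there are two spread sets to consider, and both generate $A_7$. They are closed under inversion and are interchanged by an outer automorphism of $A_7$, which takes the module $\F_2^4$ to its dual. Up to conjugacy, they are therefore transposes of one another. Each is normalized by the group $\mathrm{PSL}(2,7)$ of its Fano plane, which thus acts on the translation plane.

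A translation plane of order $16$ with $\mathrm{PSL}(2,7)$ in its translation complement is the Lorimer--Rahilly plane or the Johnson--Walker plane \cite{JO}; see also \cite[Corollary 4.2.1]{JK}. These two planes are nonisomorphic, and each is the transpose of the other \cite[29.4.4]{Handbook}. Hence both occur, and (7) holds.
\end{proof}

We end with two remarks.
\begin{enumerate}
\item The list of orders in item (4) of the arXiv version of \cite{Nagy} also contains $17^2$. This is a misprint: two of the seven Zassenhaus nearfields have order $11^2$, and none has order $17^2$.
\item Our descriptions also explain the numbers of cliques found in \cite{Nagy}. The spread sets containing $1$ number $3^3/3=9$ for the order $19^2$, and $2^7/2=64$ for $29^2$. They number $(36\cdot2^4)^2/12=27648$ for $3^4$, and $30\cdot15=450$ in $A_7$.
\end{enumerate}

\end{document}
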